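\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathfrak p}
\newcommand{\ee}{\mathfrak e}
\newcommand{\CI}{\mathfrak C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathtt E}
\newcommand{\Ptt}{\mathtt P}
\newcommand{\Qtt}{\mathtt Q}
\newcommand{\Rtt}{\mathtt R}
\newcommand{\Gtt}{\mathtt G}
\newcommand{\Stt}{\mathtt S}
\newcommand{\Ntt}{\mathtt N}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\csup}{{\textstyle\bigvee}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

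\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof that admissible anytime-valid inference\\
is built from nonnegative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramdas, Ruf, Larsson and Koolen showed that every admissible e-process,
p-process, sequential test or confidence sequence is assembled from
martingales (max-martingales in the case of p-processes). Their proof uses a
Snell envelope, its Doob decomposition, a Doob--L\'evy martingale and
transfinite induction. We give a proof that needs none of the four. Under a
point null, an e-process that is not a martingale can be improved by changing
it at a single time, a greedy sequence of improvements has an admissible
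limit, and admissible tests are the equality case of Ville's inequality. The
representation for composite nulls then follows without the original
assumption of a reference measure. We also replace their multiscale proof that
the subGaussian supermartingale is admissible by a one-step perturbation,
which covers conditionally nonatomic laws as well.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose an engineer watches the readings $X_1,X_2,\dots$ of a sensor to find
out whether it has lost its calibration. She has no sample size in mind. She
looks at a running summary every morning, and stops when she is convinced or
when the sensor is needed elsewhere. If $\Qcal$ is the set of laws of a
calibrated sensor, one suitable summary is an \emph{e-process} \cite{GHK}, a
nonnegative process $(\ee_t)$ with
\[
\EE_\Qtt[\ee_\tau]\le 1\qquad\text{for all $\Qtt\in\Qcal$ and all stopping times $\tau$.}
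\]
She could instead report a \emph{p-process} \cite{JPW}, run a
\emph{sequential test}, or estimate the sensor's bias by a \emph{confidence
sequence} \cite{DR}. Each keeps its error guarantee however she decides to
stop.

\bigskip

\textbf{Admissibility and the known proof.}
A valid summary can still be wasteful: half of an e-process is again an
e-process. It is called \emph{admissible} if no valid competitor is always as
informative and sometimes more so. The main theorem of Ramdas, Ruf, Larsson
and Koolen \cite{RRLK} says that \emph{every admissible summary is a worst
case, over the null, of martingale-based summaries}. It consists of a result
for point nulls (their Theorem~18) and its extensions to composite nulls
(Proposition~25 and Corollary~26) and to confidence sequences (Theorem~30).

Their proof builds the martingales. For an e-process it forms the Snell
envelope, an essential supremum over stopping times. It shows that the
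underlying family is directed, deduces that the envelope is a supermartingale,
and takes its Doob decomposition. Tests get a separate Doob--L\'evy
construction. To reach composite nulls, a transfinite induction shows that
everything valid is dominated by something admissible. We know of no other
proof. The monograph \cite{RW} states the domination of e-processes by
martingales without proving it, \cite{Clerico,KvM} quote the results from
\cite{RRLK}, and the recent extensions \cite{MSM,Ramdas} again use Snell
envelopes.

\bigskip

\textbf{The argument of this paper.}
As noted in \cite{RRLK}, the explicit constructions can stand in for the
transfinite induction in the case of e-processes and tests. We go the other
way and discard the constructions. An ordinary greedy sequence shows that
admissible improvements exist (Lemma~\ref{lem:greedy}). For an e-process that
is already admissible there is no optimal stopping problem to solve, since
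each half of the martingale identity follows by modifying one of its terms.
Together these facts put a martingale above every e-process, and the results
for tests and composite nulls follow in a few lines each.

The ingredients have precedents. Lemma~\ref{lem:greedy} is an instance of the
ordering principle of Br\'ezis and Browder \cite{BB}, with its usual proof.
Our two modifications are the one-step look-ahead of optimal stopping
\cite{CRS} and a single increment of Doob's compensator. The slack in Ville's
inequality \cite{Ville} is analyzed in detail in \cite{dlP}. We keep the parts
of \cite{RRLK} that were already short: the treatment of p-processes, the
admissibility of martingale e-processes, the use of randomization to spend
leftover error probability, and the reductions to point nulls. All of these
are proved below.

Two converse statements in \cite{RRLK} are false if read literally. We prove
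them in the form that the arguments of \cite{RRLK} use; see
Remarks~\ref{rem:exact} and~\ref{rem:cs}. No necessary condition is weakened.

\bigskip

\textbf{Paper outline.}
Section~\ref{sec:prelim} lists the textbook facts we use.
Section~\ref{sec:tools} defines validity and admissibility and proves the
greedy lemma. Sections~\ref{sec:point} and~\ref{sec:composite} prove the main
theorem for point nulls and composite nulls, respectively.
Section~\ref{sec:subG} is independent of them and gives a short proof of the
other theorem of \cite{RRLK}, on the subGaussian supermartingale.
Appendix~\ref{app:examples} has the counterexamples behind the two remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting and notation}

Time runs over $t\in\NN_0$, and $\Fcal_t=\sigma(U,X_1,\dots,X_t)$. Under every
law considered, $U$ is uniform on $[0,1]$ and independent of the data.
Processes are adapted, and a relation between processes is meant at every
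time. For a nonempty family $\Qcal$ of laws, `$\Qcal$-a.s.'\ means
$\Qtt$-almost surely for each $\Qtt\in\Qcal$. The family is \emph{locally
dominated} if there is a probability measure $\Rtt$ with $\Qtt\ll\Rtt$ on
$\Fcal_t$ for all $t$ and all $\Qtt\in\Qcal$. We fix a level $\alpha\in(0,1]$.

\subsection{Martingales and max-martingales}

Fix a law $\Qtt$. A nonnegative supermartingale $M$ has an almost sure limit
$M_\infty$, and $\EE[M_\tau]\le\EE[M_0]$ for every stopping time
$\tau\le\infty$, with equality if $M$ is a bounded martingale
\cite[Chapter~4]{Durrett}. A \emph{$\Qtt$-NM} will mean a nonnegative
$\Qtt$-martingale with $\EE[M_0]=1$. It may be infinite on a $\Qtt$-null set.

Every family of random variables has a greatest almost sure lower bound, its
essential infimum, which is the infimum of a countable subfamily
\cite[Section~A.5]{FS}. In particular, a random variable $Y$ has a smallest
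$\Fcal_t$-measurable almost sure upper bound, the conditional supremum
$\csup[Y\mid\Fcal_t]$ of \cite{BCJ}. A process $(Y_t)$ is a \emph{closed
max-martingale} if
\[
Y_s=\csup[Y_t\mid\Fcal_s]=\csup\big[\lim_{u\to\infty}Y_u\bigm|\Fcal_s\big],
\qquad s\le t.
\]
The first equality makes $(Y_t)$ nonincreasing, so the limit exists.

\section{The instruments and their admissibility}\label{sec:tools}

\subsection{Validity}

There are three kinds of instrument for testing. Each is called
\emph{$\Qtt$-valid} under the following condition.
\begin{itemize}
\item A \emph{p-process} $\pp$ takes values in $[0,1]$. With
$\bar\pp:=\inf_t\pp_t$, we require $\Qtt(\bar\pp<a)\le a$ for all $a>0$, or
equivalently $\Qtt(\bar\pp\le a)\le a$ for all $a\ge0$.
\item An \emph{e-process} $\ee$ takes values in $[0,\infty]$. We require
$\EE_\Qtt[\ee_\tau]\le1$ for all bounded stopping times $\tau$.
\item A \emph{sequential test} $\psi$ takes values in $\{0,1\}$. We require
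$\Qtt(\exists t:\psi_t=1)\le\alpha$.
\end{itemize}
These conditions are equivalent to those of \cite{RRLK}, which refer to
arbitrary stopping times. For p-processes and tests, the worst stopping time
is the first time that $\pp_t<a$ or $\psi_t=1$. For e-processes the
equivalence is part of Corollary~\ref{cor:dom} below.

To treat the three kinds together, let $Z$ stand for $1-\pp$, $\ee$ or $\psi$,
so that larger is always better. Instruments are only compared with others of
the same kind. Validity has two evident properties.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} If $Z\le Z'$ $\Qtt$-a.s.\ and $Z'$ is $\Qtt$-valid, then so is $Z$.
\item\label{V2} If $Z^0\le Z^1\le\cdots$ $\Qtt$-a.s.\ and each $Z^n$ is
$\Qtt$-valid, then so is $\sup_nZ^n$.
\end{enumerate}
The second is monotone convergence, applied to $\ee^n_\tau$ or to the events
$\{\exists t:\pp^n_t<a\}$ and $\{\exists t:\psi^n_t=1\}$.

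\subsection{Admissible improvements exist}

An instrument $Z$ is \emph{$\Qcal$-valid} if it is $\Qtt$-valid for every
$\Qtt\in\Qcal$. It is \emph{$\Qcal$-admissible} if, in addition, every
$\Qcal$-valid $Z'$ with $Z'\ge Z$ $\Qcal$-a.s.\ equals $Z$ $\Qcal$-a.s. We
write $\Qtt$ for the point null $\{\Qtt\}$.

\begin{lemma}[Greedy improvement]\label{lem:greedy}
For every $\Qtt$-valid $Z$ there is a $\Qtt$-admissible $Z^*$ with $Z^*\ge Z$
on every path.
\end{lemma}

\begin{proof}
For valid $W$ put $J(W):=\sum_t2^{-t}\EE_\Qtt[W_t]\le2$. Let $Z^0:=Z$. Among
the valid instruments that are a.s.\ at least $Z^n$, choose $Z^{n+1}$ to
maximize $J$ up to an error of $2^{-n}$. Then $Z^*:=\sup_nZ^n$ is valid by
\ref{V2}. A valid $W$ with $W\ge Z^*$ a.s.\ was a candidate at every step, so
\[
J(W)\le J(Z^{n+1})+2^{-n}\le J(Z^*)+2^{-n}\qquad\text{for all }n.
\]
Hence $J(W)=J(Z^*)$, and $W=Z^*$ a.s.
\end{proof}

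\section{Admissibility for point nulls}\label{sec:point}

In this section $\Qtt$ is fixed and all relations hold $\Qtt$-a.s. For a
$\Qtt$-NM $M$, define the crossing time and the threshold test
\[
\rho:=\inf\{t:M_t\ge1/\alpha\},\qquad
\psi^M_t:=\1_{\rho\le t}=\1_{\max_{s\le t}M_s\ge1/\alpha}.
\]
Ville's inequality, which says that $\psi^M$ is valid, follows by taking
expectations in
\begin{equation}\label{eq:ville}
\1_{\rho<\infty}\le\alpha M_\rho .
\end{equation}
Call $M$ \emph{exact} if \eqref{eq:ville} is an equality. This means that $M$
either reaches $1/\alpha$ without overshoot or stays below $1/\alpha$ and
tends to zero.

\begin{theorem}[Point nulls; {\cite[Theorem~18]{RRLK}}]\label{thm:point}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{pt:p} An admissible p-process is a closed max-martingale with
$F(\bar\pp)=\bar\pp$, where $F$ is the distribution function of $\bar\pp$.
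Conversely, a closed max-martingale $\pp$ with $\bar\pp$ uniform on $[0,1]$ is
an admissible p-process.
\item\label{pt:e} The admissible e-processes are precisely the $\Qtt$-NMs.
\item\label{pt:t} The admissible sequential tests are precisely the tests
$\psi^M$ with $M$ an exact $\Qtt$-NM. One can take $M$ constant from time
$\rho$ on, so that $M\le1/\alpha$ and $M_\infty\in\{0,1/\alpha\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:exact}
In place of exactness, \cite{RRLK} asks for no overshoot and
$M_\infty\in\{0,1/\alpha\}$. Part~\ref{pt:t} shows that these conditions are
necessary. For sufficiency one must also exclude convergence to $1/\alpha$
without reaching it (Example~\ref{ex:test}). The proof in \cite{RRLK} assumes
this tacitly, and with this addition their conditions imply exactness.
\end{remark}

\subsection{Admissible p-processes (proof)}

\begin{proof}[Proof of Theorem~\ref{thm:point}\ref{pt:p}]
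Let $\pp$ be admissible. Validity says that $F(a)\le a$, so
\[
\bar\pp\le\csup[\bar\pp\mid\Fcal_t]\le\pp_t
\qquad\text{and}\qquad
F(\bar\pp)\le F(\pp_t)\le\pp_t .
\]
Both $\bar\pp$ and $F(\bar\pp)$ are stochastically at least uniform, so both
middle terms are valid p-processes. By admissibility both equal $\pp_t$. The
first identity shows that $\pp_t$ decreases to $\bar\pp$, and that
$\pp_s=\csup[\bar\pp\mid\Fcal_s]\le\csup[\pp_t\mid\Fcal_s]\le\pp_s$ for
$s\le t$. Thus $\pp$ is a closed max-martingale. The second gives
$F(\bar\pp)=\bar\pp$ as $t\to\infty$, since $F$ is right-continuous.

Conversely, a closed max-martingale $\pp$ with $\bar\pp$ uniform is valid. If
$\pp'\le\pp$ is valid, then $\bar\pp'\le\bar\pp$ and
$\EE[\bar\pp']\ge1/2=\EE[\bar\pp]$, so $\bar\pp'=\bar\pp$. Hence
$\pp'_t\ge\csup[\bar\pp\mid\Fcal_t]=\pp_t$.
\end{proof}

\subsection{Admissible e-processes (proof)}

\begin{proof}[Proof of Theorem~\ref{thm:point}\ref{pt:e}]
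Let $\ee$ be admissible. Fix $t$ and put $C:=\EE[\ee_{t+1}\mid\Fcal_t]$.

\emph{First, replace $\ee_t$ by $\ee_t\vee C$}, and call the resulting process
$\ee'$. For a bounded stopping time $\tau$, the event
$B:=\{\tau=t,\ C>\ee_t\}$ is in $\Fcal_t$. So $\tau+\1_B$ is a bounded
stopping time, and
\[
\EE[\ee'_\tau]=\EE[\ee_\tau\1_{B^c}]+\EE[C\1_B]=\EE[\ee_{\tau+\1_B}]\le1 .
\]
Thus $\ee'$ is valid, and admissibility gives $C\le\ee_t$. As $t$ was
arbitrary, $\ee$ is a supermartingale.

\emph{Second, add $\ee_t-C\ge0$ to $\ee_{t+1}$}, leaving the other terms
alone. The supermartingale inequality from $t$ to $t+1$ becomes an equality,
and the one from $t+1$ to $t+2$ only gains slack. The new process is a
nonnegative supermartingale starting at $\ee_0$, hence valid, and
admissibility gives $C=\ee_t$. Adding $1-\EE[\ee_0]$ to $\ee_0$ shows in the
same way that $\EE[\ee_0]=1$.

Conversely, a $\Qtt$-NM $M$ is valid by optional stopping. A valid
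$\ee'\ge M$ has $\EE[\ee'_t]\le1=\EE[M_t]$, so it equals $M$.
\end{proof}

Domination by a martingale, from which \cite{RRLK} derives
part~\ref{pt:e}, is now a consequence of it.

\begin{corollary}\label{cor:dom}
Every valid e-process $\ee$ lies below a $\Qtt$-NM. Hence $\EE[\ee_\tau]\le1$
for all stopping times $\tau\le\infty$, where $\ee_\infty:=\limsup_t\ee_t$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:greedy} gives an admissible $M\ge\ee$, which is a $\Qtt$-NM by
part~\ref{pt:e}. Then $\EE[\ee_\tau]\le\EE[M_\tau]\le1$.
\end{proof}

\subsection{Admissible sequential tests (proof)}

\begin{proof}[Proof of Theorem~\ref{thm:point}\ref{pt:t}]
Let $\psi$ be admissible. The e-process $\psi/\alpha$ is valid, so it lies
below a $\Qtt$-NM $M$. Then $\psi\le\psi^M$, and hence $\psi=\psi^M$. Suppose
that $\delta:=\alpha-\Qtt(\rho<\infty)>0$. Then $\Qtt(\rho=\infty)>0$, so some
interval $I$ of length at most $\delta$ has $\Qtt(U\in I,\ \rho=\infty)>0$.
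Rejecting at once on $\{U\in I\}$ would be a valid strict improvement of
$\psi$. Therefore $\Qtt(\rho<\infty)=\alpha\ge\EE[\alpha M_\rho]$, which forces
equality in \eqref{eq:ville}. Stopping $M$ at $\rho$ changes neither $\psi^M$
nor exactness.

Conversely, let $M$ be exact, and let $\psi'\ge\psi^M$ be a valid test, with
first rejection time $\tau\le\rho$. Up to time $\rho$ the martingale is
bounded by $1/\alpha$, and it tends to zero on
$\{\tau=\infty\}\subseteq\{\rho=\infty\}$. So $\EE[M_\tau]=1$ and
$\alpha M_\tau\le\1_{\tau<\infty}$. The left side of this inequality has mean
$\alpha$ and the right side has mean at most $\alpha$, so they are equal. Thus
$M_\tau=1/\alpha$ whenever $\tau<\infty$, which gives $\rho\le\tau$ and
$\psi'\le\psi^M$.
\end{proof}

\section{From point nulls to composite inference}\label{sec:composite}

\subsection{Composite nulls}

Let $\Qcal$ be any nonempty family of laws. For $\Fcal_t$-measurable variables
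$Y^\Qtt$, we write $\essinf_{\Qtt\in\Qcal}Y^\Qtt$ for their greatest
$\Fcal_t$-measurable lower bound in the $\Qcal$-a.s.\ order, and define
$\esssup$ symmetrically. Without local domination such a bound need not exist,
a difficulty also discussed in \cite{KvM}. Its existence is part of the next
statement.

\begin{theorem}[Composite nulls]\label{thm:composite}
If $Z$ is $\Qcal$-admissible, there are $\Qtt$-admissible instruments $Z^\Qtt$,
$\Qtt\in\Qcal$, with $Z^\Qtt\ge Z$ on every path and
\begin{equation}\label{eq:inf}
Z_t=\essinf_{\Qtt\in\Qcal}Z^\Qtt_t\qquad\text{for all }t.
\end{equation}
Specifically:
\begin{enumerate}[label={\rm(\arabic*)}]
\item A $\Qcal$-admissible p-process is nonincreasing, and
$\pp_t=\esssup_\Qtt\pp^\Qtt_t$ for closed $\Qtt$-max-martingales $\pp^\Qtt$.
\item A $\Qcal$-admissible e-process is $\ee_t=\essinf_\Qtt M^\Qtt_t$ for
$\Qtt$-NMs $M^\Qtt$.
\item\label{co:t} A $\Qcal$-admissible test is
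$\psi_t=\essinf_\Qtt\psi^{M^\Qtt}_t$ for exact $\Qtt$-NMs $M^\Qtt$ such that
$M^\Qtt_\infty\in\{0,1/\alpha\}$ $\Qtt$-a.s.\ and $\psi^{M^\Qtt}\ge\psi$ on
every path.
\end{enumerate}
Conversely, let $\Qcal_0\subseteq\Qcal$ be such that every $\Qcal_0$-null
event in $\bigcup_t\Fcal_t$ is $\Qcal$-null. A $\Qcal$-valid $Z$ that is
$\Qtt$-admissible for each $\Qtt\in\Qcal_0$ is $\Qcal$-admissible.
\end{theorem}

\begin{proof}
Take any $\Qtt$-admissible instruments $Z^\Qtt$ that dominate $Z$ on every
path, as provided by Lemma~\ref{lem:greedy}. Let $Y$ be an
$\Fcal_t$-measurable lower bound of the $Z^\Qtt_t$. We may assume that $Y$
takes values allowed for $Z$, by truncating it or, for tests, passing to
$\1_{Y>0}$. Replace $Z_t$ by $Z_t\vee Y$. Under each $\Qtt$ the new instrument
lies below $Z^\Qtt$, so it is $\Qcal$-valid by \ref{V1}. Admissibility gives
$Y\le Z_t$ $\Qcal$-a.s., which proves \eqref{eq:inf}.

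The three representations now follow from Theorem~\ref{thm:point}. In (1),
$\pp$ equals its running minimum because the latter is valid. In (3), take
$M^\Qtt$ stopped at its crossing time and replace it by
$M^\Qtt\vee(\psi/\alpha)$. This changes it only on a $\Qtt$-null set and
ensures $\psi^{M^\Qtt}\ge\psi$ on every path, so $\psi^{M^\Qtt}$ can serve as
$Z^\Qtt$.

For the converse, if $Z'\ge Z$ is $\Qcal$-valid, then $\{Z'_t>Z_t\}$ is
$\Qcal_0$-null and hence $\Qcal$-null.
\end{proof}

If $\Qcal$ is locally dominated by $\Rtt$, the ordinary essential infimum of
the $Z^\Qtt_t$ under $\Rtt$ is an $\Fcal_t$-measurable lower bound that is at
least $Z_t$. By \eqref{eq:inf} it equals $Z_t$ $\Qcal$-a.s. Thus
Theorem~\ref{thm:composite} contains Proposition~25 and Corollary~26 of
\cite{RRLK}. Its converse part is their Proposition~27.

\subsection{Confidence sequences}

Let $\phi$ map a family $\Pcal$ of laws onto a set $\Zcal$, and put
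$\Pcal^\gamma:=\{\Ptt\in\Pcal:\phi(\Ptt)=\gamma\}$. Random sets
$\CI_t\subseteq\Zcal$ form a \emph{confidence sequence} if, for every $\gamma$,
the process $\psi^\gamma_t:=\1_{\gamma\notin\CI_t}$ is a $\Pcal^\gamma$-valid
test. The sequence is \emph{admissible} if every confidence sequence that is
$\Pcal$-a.s.\ contained in it equals it $\Pcal$-a.s.

\begin{theorem}[Confidence sequences]\label{thm:cs}
Let $\CI$ be an admissible confidence sequence. Then each $\psi^\gamma$ is
$\Pcal^\gamma$-admissible, and so is represented as in
Theorem~\ref{thm:composite}\ref{co:t} by exact $\Ptt$-NMs $M^\Ptt$,
$\Ptt\in\Pcal^\gamma$. If each $\Pcal^\gamma$ is locally dominated, then
moreover
\begin{equation}\label{eq:cs}
\CI_t=\Big\{\phi(\Ptt):\ \Ptt\in\Pcal,\ \max_{s\le t}M^\Ptt_s<1/\alpha\Big\}
\qquad\Pcal\text{-a.s.}
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi'$ be $\Pcal^\gamma$-valid with $\psi'\ge\psi^\gamma$
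$\Pcal^\gamma$-a.s. Deleting $\gamma$ from $\CI_t$ whenever $\psi'_t=1$ yields a
confidence sequence inside $\CI$. Hence $\psi'\le\psi^\gamma$ $\Pcal$-a.s., and
$\psi^\gamma$ is admissible.

Under local domination, for each $\gamma$ and $t$ the essential infimum
representing $\psi^\gamma_t$ is attained by a countable subfamily of
$\Pcal^\gamma$. Let $\CI'_t$ contain $\gamma$ exactly when
$\psi^{M^\Ptt}_t=0$ for some $\Ptt$ in that subfamily. Then
$\1_{\gamma\notin\CI'_t}$ is $\Fcal_t$-measurable and equals $\psi^\gamma_t$
$\Pcal^\gamma$-a.s., so $\CI'$ is a confidence sequence. On every path the
right side of \eqref{eq:cs} contains $\CI'_t$ and is contained in $\CI_t$. By
admissibility the three sets agree $\Pcal$-a.s.
\end{proof}

\begin{remark}\label{rem:cs}
Theorem~30 of \cite{RRLK} also asserts that admissible tests invert to an
admissible confidence sequence. Under the definition above, which is theirs,
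this can fail (Example~\ref{ex:cs}). It holds if a smaller sequence $\CI'$
counts as a strict improvement only when
$\Ptt(\phi(\Ptt)\in\CI_t\setminus\CI'_t)>0$ for some $\Ptt$ and $t$, since such
a sequence strictly improves the test $\psi^{\phi(\Ptt)}$. With that
convention, the first paragraph of the proof still gives
$\psi'\le\psi^\gamma$ $\Pcal^\gamma$-a.s. So $\CI$ is then admissible if and
only if every $\psi^\gamma$ is.
\end{remark}

\section{The subGaussian supermartingale}\label{sec:subG}

Let $U,X_1,X_2,\dots$ be the coordinates on $[0,1]\times\RR^\NN$. Let $\Gcal$
be the family of laws with
$\EE[e^{\lambda X_t}\mid\Fcal_{t-1}]\le e^{\lambda^2/2}$ for all $t\ge1$ and
$\lambda\in\RR$. Let $\Gcal^{\rm na}\subset\Gcal$ consist of those laws under
which the conditional law of each $X_t$ given $\Fcal_{t-1}$ is a.s.\ nonatomic.
Equivalently, $\{X_t=Y\}$ is null for every $t$ and every
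$\Fcal_{t-1}$-measurable $Y$; this is because each atom is a conditional
quantile of some rational order. For fixed $\theta\in\RR$, the process
\[
\ee_t:=\exp\Big(\theta\sum_{i\le t}X_i-\theta^2t/2\Big)
\]
is a supermartingale under every law in $\Gcal$, so it is $\Gcal$-valid.

\begin{theorem}\label{thm:subG}
The e-process $\ee$ is admissible for $\Gcal$ and for $\Gcal^{\rm na}$.
\end{theorem}

The first claim is Theorem~35 of \cite{RRLK}. The second confirms the
conjecture that ends their Section~9, with `nonatomic' understood
conditionally on the past. We make no claim about i.i.d.\ subclasses. From
\cite{RRLK} we take the idea of concentrating a small piece of a Gaussian and
continuing with Gaussian data off that piece. They create atoms at all times up
to $T$, on scales $\varepsilon,\varepsilon^2,\varepsilon^4,\dots$, and track the
errors. We perturb at one time only, in the spirit of Lindeberg's replacement
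method, and the weight of the perturbation cancels.

\begin{proof}
Let $\Qcal$ be either family, let $\ee'$ be $\Qcal$-valid with $\ee'\ge\ee$
$\Qcal$-a.s., and fix $T$. We show by induction on $k=0,\dots,T$ that
\begin{equation}\label{eq:ind}
\EE_\Qtt[\ee'_T]\le\EE_\Qtt[\ee_k]\qquad\text{for all }\Qtt\in\Qcal .
\end{equation}
The case $k=0$ holds by validity, and the case $k=T$ gives $\ee'_T=\ee_T$
$\Qcal$-a.s., as required.

Assume \eqref{eq:ind} for $k-1$. Fix $\Qtt\in\Qcal$ and $r,K>0$, and put
$A:=\{|X_k|\le K\}$. Draw the path from $\Qtt$ and, independently, a uniform $V$
on $[-r,r]$ and i.i.d.\ standard Gaussians $G_k,G_{k+1},\dots$. With
$H:=(U,X_1,\dots,X_{k-1})$, define three measures on paths:
\begin{align*}
\Gtt(\cdot)&:=\Pr\big((H,G_k,G_{k+1},\dots)\in\cdot\,\big),\\
\Stt(\cdot)&:=\Pr\big((H,X_k+V,G_{k+1},\dots)\in\cdot\,,\ |X_k|\le K\big),\\
\Ntt(\cdot)&:=\Qtt(\,\cdot\cap A).
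\end{align*}
For $|x|\le K$, the density of $x+V$ is at most $1/(2r)$ and vanishes outside
$[-K-r,K+r]$, an interval on which the Gaussian density is bounded away from
zero. So $\varepsilon\Stt\le\Gtt$ for some $\varepsilon>0$. Since $\Stt=\Ntt$ on
$\Fcal_{k-1}$,
\[
\Qtt^*:=(\Gtt-\varepsilon\Stt)+\varepsilon\Ntt
\]
is a probability measure that agrees with $\Qtt$ on $\Fcal_{k-1}$. Under it $U$
is still uniform and independent of the data, because each of the three
measures has Lebesgue measure as its first factor.

We check that $\Qtt^*\in\Qcal$. Put $c(\lambda):=\EE[e^{\lambda V}]\ge1$. For
nonnegative $\Fcal_{k-1}$-measurable $h$,
\begin{equation}\label{eq:smooth}
\int he^{\lambda X_k}\dd\Stt=c(\lambda)\int he^{\lambda X_k}\dd\Ntt .
\end{equation}
Membership in $\Gcal$ means that $\int D\dd\Qtt^*\le0$ whenever
$D=\1_B(e^{\lambda X_t}-e^{\lambda^2/2})$ with $B\in\Fcal_{t-1}$. For $t<k$ this
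is inherited from $\Qtt$. For $t=k$ we have $\int D\dd\Gtt=0$, and
$\int D\dd\Ntt\le\int D\dd\Stt$ by \eqref{eq:smooth}. For $t>k$ we have
$\int D\dd\Gtt=\int D\dd\Stt=0$, and $\int D\dd\Ntt\le0$ because
$A\in\Fcal_{t-1}$. Finally, if $\Qtt\in\Gcal^{\rm na}$, then the events
$\{X_t=Y\}$ above are null under $\Qtt$ and $\Gtt$, hence under
$\Qtt^*\le\Gtt+\varepsilon\Qtt$.

It follows that $\ee'_T\ge\ee_T$ almost everywhere for $\Qtt^*$, and so for
$\Gtt-\varepsilon\Stt$. Gaussian coordinates contribute factors of mean one to
$\ee_T$. Hence $\int\ee_T\dd\Gtt=\EE_\Qtt[\ee_{k-1}]$ and, by
\eqref{eq:smooth}, $\int\ee_T\dd\Stt=c(\theta)\EE_\Qtt[\ee_k\1_A]$. The
induction hypothesis for $\Qtt^*$ now gives
\[
\EE_\Qtt[\ee_{k-1}]=\EE_{\Qtt^*}[\ee_{k-1}]\ge\EE_{\Qtt^*}[\ee'_T]
\ge\EE_\Qtt[\ee_{k-1}]-\varepsilon c(\theta)\EE_\Qtt[\ee_k\1_A]
+\varepsilon\EE_\Qtt[\ee'_T\1_A].
\]
Thus $\EE_\Qtt[\ee'_T\1_A]\le c(\theta)\EE_\Qtt[\ee_k]$. Let $r\downarrow0$, so
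that $c(\theta)\to1$, and then $K\uparrow\infty$ to obtain \eqref{eq:ind}.
\end{proof}

\section{Summary}

The martingales behind an admissible procedure can be obtained from maximality
alone. Validity survives increasing limits, so admissible improvements exist.
Under a point null, a failure of the martingale identity in either direction
leaves room to raise one term of an e-process. Under a composite null, so does
any gap between an instrument and the infimum of its improvements for the
individual laws.

As in \cite{RRLK}, the composite representation is a necessary condition and
not a sufficient one. Also, Lemma~\ref{lem:greedy} gives no formula for the
dominating martingale, so the Snell envelope remains useful when one has to be
computed.

\begin{thebibliography}{99}

\bibitem{BCJ} E.~N. Barron, P.~Cardaliaguet and R.~Jensen.
Conditional essential suprema with applications.
\emph{Applied Mathematics and Optimization}, 48:229--253, 2003.

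\bibitem{BB} H.~Br\'ezis and F.~E. Browder.
A general principle on ordered sets in nonlinear functional analysis.
\emph{Advances in Mathematics}, 21(3):355--364, 1976.

\bibitem{CRS} Y.~S. Chow, H.~Robbins and D.~Siegmund.
\emph{Great Expectations: The Theory of Optimal Stopping}.
Houghton Mifflin, 1971.

\bibitem{Clerico} E.~Clerico.
Sequential testing of conditionally constrained hypotheses.
arXiv:2606.06769, 2026.

\bibitem{DR} D.~A. Darling and H.~Robbins.
Confidence sequences for mean, variance, and median.
\emph{Proceedings of the National Academy of Sciences}, 58(1):66--68, 1967.

\bibitem{dlP} V.~H. de la Pe\~na, M.~J. Klass, V.~K. de la Pe\~na, A.~Ly,
L.~Neishloss and F.~Lin.
The exact Ville identity with applications to e-values.
arXiv:2607.04620, 2026.

\bibitem{Durrett} R.~Durrett.
\emph{Probability: Theory and Examples}, 5th edition.
Cambridge University Press, 2019.

\bibitem{FS} H.~F\"ollmer and A.~Schied.
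\emph{Stochastic Finance: An Introduction in Discrete Time}, 2nd edition.
De Gruyter, 2004.

\bibitem{GHK} P.~Gr\"unwald, R.~de Heide and W.~M. Koolen.
Safe testing. arXiv:1906.07801, 2019.

\bibitem{JPW} R.~Johari, L.~Pekelis and D.~J. Walsh.
Always valid inference: bringing sequential analysis to A/B testing.
arXiv:1512.04922, 2015.

\bibitem{KvM} N.~W. Koning and S.~van Meer.
Anytime validity is free: inducing sequential tests.
arXiv:2501.03982, 2025.

\bibitem{MSM} P.-F. Massiani, S.~Schulze and M.~Mollenhauer.
Asymptotic e-processes. arXiv:2604.19353, 2026.

\bibitem{Ramdas} A.~Ramdas.
Universality of e-detectors for ARL control. arXiv:2608.12660, 2026.

\bibitem{RRLK} A.~Ramdas, J.~Ruf, M.~Larsson and W.~M. Koolen.
Admissible anytime-valid sequential inference must rely on nonnegative
martingales. arXiv:2009.03167, 2020. Numbering refers to the latest version.

\bibitem{RW} A.~Ramdas and R.~Wang.
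Hypothesis testing with e-values. arXiv:2410.23614, 2024.

\bibitem{Ville} J.~Ville.
\emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.

\end{thebibliography}

\appendix

\section{Two counterexamples}\label{app:examples}

\begin{example}[The threshold must be reached]\label{ex:test}
Let $\alpha<1$ and let the $X_t$ be i.i.d.\ standard Gaussian under $\Qtt$. Put
$S:=\sum_t2^{-t}X_t$, choose $c$ with $\Qtt(S>c)=\alpha$, and let
$M_t:=\Qtt(S>c\mid\Fcal_t)/\alpha$. This $\Qtt$-NM has
$M_\infty=\1_{S>c}/\alpha\in\{0,1/\alpha\}$. Given $\Fcal_t$, the variable $S$
is a nondegenerate Gaussian, so $M_t<1/\alpha$ for all finite $t$ and there is
no overshoot. Yet $\psi^M$ never rejects, so it is inadmissible. A martingale
with the same behavior appears in \cite{dlP}.
\end{example}

\begin{example}[Admissible tests need not invert to an admissible sequence]\label{ex:cs}
Let $\alpha=1/2$, let the $X_t$ be i.i.d.\ $N(\gamma,1)$ under $\Ptt_\gamma$ for
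$\gamma\in\RR$, and let $\phi(\Ptt_\gamma)=\gamma$. The process with $M_0=1$ and
$M_t=2\cdot\1_{X_1>\gamma}$ for $t\ge1$ is an exact $\Ptt_\gamma$-NM, so its
threshold test is admissible. Inverting these tests gives $\CI_t=[X_1,\infty)$
for $t\ge1$. The sets $(X_1,\infty)$ are strictly smaller on every path and
have the same coverage.
\end{example}

\end{document}
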